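\documentclass[12pt]{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}

\title{A short proof of the King--Mixon bound\\ for spherical $t$-design curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of King and Mixon's lower bound on the length of a spherical $t$-design curve in $S^d$, with the same constants for all $t$ and $d$.
The proof uses no spherical harmonics and treats even and odd $t$ together: the main constant is a trace that can be read off from monomials, and the design property is applied once, to a single polynomial inequality.
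As a by-product, we improve the bound for odd $t\geq3$ and $d\geq2$, and we determine the pairs $(t,d)$ for which the original bound is attained.
\end{abstract}

\section{Introduction}

Suppose a sensor must find the average of a function $f$ over the unit sphere $S^d\subseteq\bR^{d+1}$ by traveling once around a closed curve $\gamma$ of length $L(\gamma)$.
With $\sigma$ denoting the rotation-invariant probability measure, one would like to have
\begin{equation}\label{eq.quad}
\frac{1}{L(\gamma)}\int_\gamma f\,ds=\int_{S^d}f\,d\sigma
\end{equation}
for many functions $f$ while keeping the trip short.
King and Mixon~\cite{KM} proved an explicit lower bound on the length needed for~\eqref{eq.quad} to hold for all polynomials up to a given degree.
Our goal is a simpler proof of their theorem.
The one we give needs only linear algebra, the Cauchy--Schwarz inequality, and Parseval's identity.

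\subsection{Previous work}

\subsubsection{Spherical $t$-designs}

Throughout, $t$ and $d$ are positive integers.
A finite subset of $S^d$ is a \emph{spherical $t$-design} if it gives the correct average to each polynomial of degree at most $t$.
Delsarte, Goethals, and Seidel~\cite{DGS} showed that such a set has at least
\begin{equation}\label{eq.N}
N=N_{t,d}:=
\begin{cases}
\binom{d+m}{d}+\binom{d+m-1}{d}&\text{if }t=2m\\[4pt]
2\binom{d+m}{d}&\text{if }t=2m+1
\end{cases}
\end{equation}
points.
For fixed $d$, this has order $t^d$, and Bondarenko, Radchenko, and Viazovska~\cite{BRV} proved that designs of this order exist.

\subsubsection{Spherical $t$-design curves}

Ehler and Gr\"ochenig~\cite{EG} carried this notion over to curves.
As in~\cite{KM}, we allow any rectifiable curve, including those that cross or retrace themselves.

\begin{defn}
A nonconstant Lipschitz map $\gamma\colon\bR/2\pi\bZ\to S^d$ is a \emph{$t$-design curve} if~\eqref{eq.quad} holds for every polynomial $f$ of degree at most $t$.
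Here, $ds=\|\gamma'(\theta)\|\,d\theta$.
\end{defn}

The length of such a curve is at least of order $t^{d-1}$ by~\cite{EG}; see~\cite{EG2} for an explicit constant.
This order was achieved for $d=2$ in~\cite{EG}, for $d=3$ by Lindblad~\cite{Lindblad}, and for all $d\geq2$ by Ehler~\cite{EhlerManifolds}.
The King--Mixon bound (Theorem~\ref{thm.main} below) has this order too, and it gives the exact minimum length when $t=1$ and when $t=2$ and $d$ is odd.
Ehler~\cite{EhlerTorus} has adapted the method to the torus, but on the sphere we know of no proof besides the original.

That proof restricts certain polynomials to the curve, bounds their total energy from below using Fourier series, and then computes the same energy exactly.
The computation decomposes the polynomials into spherical harmonics, shows that the gradients in each degree form a tight frame, finds the frame bound from the eigenvalues and multiplicities of the spherical Laplacian, and sums over degrees by two inductions.
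Odd $t$ receives a second, longer argument, which constructs a Bessel system and uses the addition formula.

\subsection{Overview and roadmap}

The statement of the bound involves only binomial coefficients and a sum of squares, which suggests the following:

\begin{prob}[main problem]\label{prob.main}
Is there a proof of the King--Mixon bound that
\begin{itemize}
\item[(a)] avoids harmonic analysis on the sphere, and
\item[(b)] covers both parities of $t$ with one argument?
\end{itemize}
\end{prob}

We answer both parts affirmatively.
For (a), we identify the energy constant as a trace involving one infinitesimal rotation.
A trace can be computed in any basis, orthogonal or not, so we use monomials, and there is nothing to decompose.
For (b), we apply the design property to a polynomial majorant, namely~\eqref{eq.majorant}, which is valid for either parity.

We keep King and Mixon's choice of polynomials and their plan of evaluating an energy in two ways.
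Our closing Fourier step is a version of their Fact~1, an argument familiar from the work of Fan~\cite{Fan} and of Li and Yau~\cite{LiYau}.
It is also classical that an orthonormal basis of a rotation-invariant function space scales all lengths by a common factor; see Takahashi~\cite{Takahashi} and Gichev~\cite{Gichev}.
The trace we use to find this factor is, up to normalization, the Dynkin index of a symmetric power.

Section~\ref{sec.proof} contains the entire proof.
Section~\ref{sec.odd} is a by-product: it improves the bound for odd $t$ and determines when the original bound is attained.
Section~\ref{sec.disc} discusses what remains open.

\section{The general lower bound}\label{sec.proof}

The following is Theorem~4 of~\cite{KM}.

\begin{thm}[King--Mixon]\label{thm.main}
With $N$ as in~\eqref{eq.N}, let $A$ be the sum of the first $N$ terms of $0,1,1,4,4,9,9,\ldots$, and put
\[
B:=
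\begin{cases}
\frac{m(d+m)}{d+2}\Big(\binom{d+m}{d}+\binom{d+m-1}{d}\Big)&\text{if }t=2m\\[6pt]
\binom{d+m}{d}\Big(1+\frac{2m(d+m+1)}{d+2}\Big)&\text{if }t=2m+1.
\end{cases}
\]
If $\gamma$ is a $t$-design curve in $S^d$, then $L(\gamma)\geq2\pi\sqrt{A/B}$.
\end{thm}

The idea is to lift $\gamma$ to a curve that is $\sqrt{B}$ times as long and lies on a sphere of radius $\sqrt{N}$.
By the design property, no Fourier coefficient of the lift has norm greater than $1$.
The lift must then use at least $N$ frequencies, and so it is long.

It will be convenient to abbreviate
\[
D_k:=\binom{d+k}{d},
\qquad
C_k:=(d+1)\binom{d+k+1}{d+2}=\frac{k(d+k+1)}{d+2}\,D_k.
\]
Since $mD_m=(d+m)D_{m-1}$, the definitions of $N$ and $B$ read
\begin{equation}\label{eq.NB}
(N,B)=
\begin{cases}
(D_m+D_{m-1},\ C_m+C_{m-1})&\text{if }t=2m\\
(2D_m,\ 2C_m+D_m)&\text{if }t=2m+1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
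Let $\cU_k$ be the $D_k$-dimensional space of real homogeneous polynomials of degree $k$ on $\bR^{d+1}$, with the inner product of $L^2(\sigma)$.
List an orthonormal basis as a vector $\Phi_k=(p_1,\ldots,p_{D_k})$, and write $\partial_y$ for the derivative along $y$.

\medskip
\noindent
\textbf{Fact.}
If $x\in S^d$ and $y\perp x$, then $\|\Phi_k(x)\|^2=D_k$ and $\|\partial_y\Phi_k(x)\|^2=C_k\|y\|^2$.

\medskip
For $R\in O(d+1)$, the entries of $\Phi_k\circ R$ form another orthonormal basis, so $\Phi_k\circ R=Q\Phi_k$ for an orthogonal matrix $Q$.
Since $O(d+1)$ is transitive on orthonormal pairs, both identities hold with some constants $D$ and $C$ in place of $D_k$ and $C_k$.
Integrating the first gives $D=D_k$.
In the second, take $y=(-x_2,x_1,0,\ldots,0)$, so that $\partial_y$ becomes the operator $J:=x_1\partial_2-x_2\partial_1$ on $\cU_k$.
This operator is skew-adjoint because it generates rotations, and so integrating gives
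\[
\frac{2C}{d+1}=\sum_i\langle Jp_i,Jp_i\rangle=-\operatorname{tr}J^2.
\]
We take this trace in the basis of monomials.
The coefficient of $x^a$ in $-J^2x^a$ is $a_1(a_2+1)+a_2(a_1+1)$, and the two terms contribute equally.
Writing $[z^k]$ for the coefficient of $z^k$, we get
\[
\frac{C}{d+1}
=\sum_{a_1+\cdots+a_{d+1}=k}a_1(a_2+1)
=[z^k]\,\frac{z}{(1-z)^2}\cdot\frac{1}{(1-z)^2}\cdot\frac{1}{(1-z)^{d-1}}
=\binom{d+k+1}{d+2}.
\]
Thus $C=C_k$, which proves the Fact.

\medskip
\noindent
\textbf{The lift.}
Parameterize $\gamma$ with constant speed $v:=L(\gamma)/2\pi$, and let $\bE$ denote the average over $\theta\in[0,2\pi]$.
Put $F:=\Psi\circ\gamma$, where
\[
\Psi:=(\Phi_m,\ w\otimes\Phi_\ell),
\qquad
(w(x),\ell):=
\begin{cases}
(1,\ m-1)&\text{if }t=2m\\
(x,\ m)&\text{if }t=2m+1.
\end{cases}
\]
Since $\gamma'\perp\gamma$, the Fact and~\eqref{eq.NB} give
\begin{equation}\label{eq.lift}
\|F\|^2=N,
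\qquad
\|F'\|^2=Bv^2
\end{equation}
almost everywhere.
(For odd $t$, with $u:=\Phi_m\circ\gamma$, the two terms of $(\gamma\otimes u)'=\gamma'\otimes u+\gamma\otimes u'$ are orthogonal, with squared norms $D_mv^2$ and $C_mv^2$.)

\medskip
\noindent
\textbf{The design property.}
For a real vector $\xi$, we have $\xi\cdot\Psi=p+w\cdot q$, where $p\in\cU_m$, the entries of $q$ lie in $\cU_\ell$, and $\int(p^2+\|q\|^2)\,d\sigma=\|\xi\|^2$.
On the sphere, $\|w\|=1$, and so pointwise
\begin{equation}\label{eq.majorant}
(p+w\cdot q)^2\leq p^2+2p\,(w\cdot q)+\|q\|^2.
\end{equation}
The right-hand side is a polynomial of degree at most $t$ whose middle term is odd.
Its average over the sphere, and hence over $\gamma$, is therefore $\|\xi\|^2$.
Thus
\begin{equation}\label{eq.cov}
\bE\,|\xi^*F|^2\leq\|\xi\|^2,
\end{equation}
and since $F$ is real, this extends to complex $\xi$ by separating real and imaginary parts.

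\medskip
\noindent
\textbf{The Fourier coefficients.}
Put $c_n:=\bE[Fe^{-in\theta}]$ for $n\in\bZ$.
By Cauchy--Schwarz and~\eqref{eq.cov}, we have $\|c_n\|^2=\bE[c_n^*Fe^{-in\theta}]\leq\|c_n\|$, that is, $\|c_n\|\leq1$.
Since $F$ is Lipschitz and periodic, Parseval's identity turns~\eqref{eq.lift} into $\sum_n\|c_n\|^2=N$ and $\sum_nn^2\|c_n\|^2=Bv^2$.
Finally, the interval $W:=(-\frac N2,\frac N2]$ contains $N$ integers, whose squares sum to $A$.
Hence
\begin{equation}\label{eq.final}
Bv^2-A=\sum_{n}\Big(n^2-\frac{N^2}{4}\Big)\Big(\|c_n\|^2-\mathbf{1}_W(n)\Big)\geq0,
\end{equation}
because both factors are nonpositive for $n\in W$ and nonnegative for $n\notin W$.
\end{proof}

\begin{ex}\label{ex.circle}
When $t=1$, the lift is $F=(1,\gamma)$, and the argument reduces to Wirtinger's inequality.
Here $A=B$, and so a great circle attains the bound.
The same is true when $d=1$, since then $A=B=\frac13m(m+1)N$ for $t=2m$ and $A=B=\frac16(2m^2+4m+3)N$ for $t=2m+1$.
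\end{ex}

\begin{ex}\label{ex.moment}
When $t=2$, the lift is $F=(\sqrt{d+1}\,\gamma,1)$.
For $d=2k-1$, the $2$-design curve
\[
\gamma(\theta)=\tfrac{1}{\sqrt{k}}(\cos\theta,\ \sin\theta,\ \ldots,\ \cos k\theta,\ \sin k\theta)
\]
has $\|c_n\|^2=\mathbf{1}_W(n)$ for every $n$.
Then~\eqref{eq.final} is an equality, and we recover the result of~\cite{KM} that this curve is shortest.
\end{ex}

\section{A sharper bound for $t$ odd}\label{sec.odd}

For odd $t$, the lift above is $(1,\gamma)\otimes u$.
The majorant~\eqref{eq.majorant} exists because the outer product of $(1,x)$ with itself is at most the identity plus a matrix that is linear in $x$.
In this section, we replace $(1,\gamma)$ with a slower curve that has the same property.
This resembles Ehler's use of half-integer frequencies for odd $t$ on the torus~\cite{EhlerTorus}; see also Kuperberg's use of vector-valued polynomials for cubature of odd degree~\cite{Kuperberg}.

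\begin{thm}\label{thm.odd}
If $t$ is odd and $\gamma$ is a $t$-design curve in $S^d$, then
\[
L(\gamma)\geq2\pi\sqrt{\frac{A-N/4}{B-N/4}}.
\]
This exceeds $2\pi\sqrt{A/B}$ whenever $t\geq3$ and $d\geq2$.
\end{thm}

\begin{proof}
Write $t=2m+1$, and keep the notation $v$, $u$, $W$ from the previous proof.
Take real symmetric traceless matrices $\Gamma_1,\ldots,\Gamma_{d+1}$ that anticommute and square to $I$; the standard choice is $\Gamma_j=Z^{\otimes(j-1)}\otimes X\otimes I_2^{\otimes(d+1-j)}$, with $X$ and $Z$ the real Pauli matrices.
Then $G:=\sum_j\gamma_j\Gamma_j$ satisfies $G^2=I$, $G'G=-GG'$, and $(G')^2=v^2I$ almost everywhere.
Since $G'G$ is bounded and skew-symmetric, the problem
\[
U'=\tfrac12G'GU,\qquad U(0)=I
\]
has a Lipschitz solution on $[0,2\pi]$ with orthogonal values.
Moreover, $(U^\top GU)'=U^\top(G'+GG'G)U=0$, so $GU=UG(0)$.
In particular, $U(2\pi)$ preserves the nonzero subspace $\ker(G(0)-I)$, and so it has a complex eigenvector $\psi_0$ there, say with $\|\psi_0\|^2=2$ and eigenvalue $e^{2\pi i\alpha}$, $\alpha\in\bR$.
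The curve $\psi:=U\psi_0$ satisfies
\[
\|\psi\|^2=2,\qquad
\|\psi'\|^2=\tfrac12v^2,\qquad
\psi(2\pi)=e^{2\pi i\alpha}\psi(0),\qquad
\psi\psi^*\preceq I+G,
\]
the last because $\psi$ lies in the range of the orthogonal projection $\frac12(I+G)$.

Now put $F:=\psi\otimes u$.
Since $u'\perp u$, the Fact gives $\|F\|^2=N$ and
\[
\|F'\|^2=(\tfrac12D_m+2C_m)v^2=(B-\tfrac N4)v^2.
\]
For any complex $\xi$, we have $\xi^*F=q(\gamma)^*\psi$, where $q$ is a vector of complex homogeneous polynomials of degree $m$ with $\int\|q\|^2\,d\sigma=\|\xi\|^2$.
Thus $|\xi^*F|^2$ is at most the value at $x=\gamma$ of $\|q\|^2+\sum_jx_j\,q^*\Gamma_jq$.
This polynomial has degree at most $t$ and its second term is odd, so~\eqref{eq.cov} holds again.

Since $F(2\pi)=e^{2\pi i\alpha}F(0)$, the Fourier step applies unchanged with frequencies $n\in\alpha+\bZ$, and it shows that $(B-\frac N4)v^2$ is at least the sum of $n^2$ over $(\alpha+\bZ)\cap W$.
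The squares of $N$ numbers with unit spacing and mean $\mu$ sum to $\frac{1}{12}N(N^2-1)+N\mu^2$.
As $N$ is even, $A$ is the case $\mu=\frac12$, and so
\[
(B-\tfrac N4)v^2\geq\tfrac{1}{12}N(N^2-1)=A-\tfrac N4.
\]

The new bound is the larger one precisely when $A>B$.
For $m\geq1$ and $d\geq2$, we have $D_m>m+1$ and $\frac{d+m+1}{d+2}\leq\frac{m+2}{3}$, and so
\[
\frac{3(A-B)}{N}=D_m^2-1-\frac{3m(d+m+1)}{d+2}>(m+1)^2-1-m(m+2)=0.\qedhere
\]
\end{proof}

In Section~5 of~\cite{KM}, King and Mixon ask for which $(t,d)$ their bound is sharp.
We can now list the cases in which a curve attains it.

\begin{cor}
Some $t$-design curve in $S^d$ has length $2\pi\sqrt{A/B}$ if and only if $d=1$, or $t=1$, or $t=2$ and $d$ is odd.
\end{cor}

\begin{proof}
Examples~\ref{ex.circle} and~\ref{ex.moment} give one direction.
For the other, Theorem~\ref{thm.odd} lets us assume that $t$ is even, $d\geq2$, and equality holds in~\eqref{eq.final}.
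Then $\|c_n\|=1$ for $|n|<N/2$ and $c_n=0$ for $|n|>N/2$.
By the design property, the $N$ entries of $F$ are orthonormal, so $\|c_n\|$ is the norm of the projection of $e^{in\theta}$ onto their complex span.
Hence their real span contains all real trigonometric polynomials of degree less than $N/2$, and it lies within those of degree at most $N/2$.
If $N$ were even, one more function $\sqrt2\cos(N\theta/2+\beta)$ would complete an orthonormal basis, and $\|F\|^2=N-1+2\cos^2(N\theta/2+\beta)$ would not be constant.
So $N$ is odd.
This settles $t=2$, where $N=d+2$.

Suppose $t\geq4$.
Since $N$ is odd, $F(\theta)\cdot F(\phi)=\sum_{|n|<N/2}e^{in(\theta-\phi)}$.
By rotation invariance, $\Psi(x)\cdot\Psi(y)$ is a nonconstant trigonometric polynomial in the angle between $x$ and $y$.
For fixed $\theta-\phi$, the continuous function $\gamma(\theta)\cdot\gamma(\phi)$ therefore takes finitely many values, and so it depends only on $\theta-\phi$.
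Choose $n$ for which the $n$th Fourier coefficient $a$ of $\gamma$ is nonzero.
Averaging $\gamma(\theta)\cdot\gamma(\phi)e^{-in\phi}$ over $\phi$ gives $a\cdot\gamma(\theta)=\kappa e^{-in\theta}$ for a constant $\kappa$.
The nonnegative quartic $(|a\cdot x|^2-|\kappa|^2)^2$ thus vanishes on $\gamma$, and by the design property, on all of $S^d$.
Since $d\geq2$, some $x\in S^d$ is orthogonal to both $\operatorname{Re}a$ and $\operatorname{Im}a$.
This forces $\kappa=0$ and then $a=0$, a contradiction.
\end{proof}

\section{Discussion}\label{sec.disc}

Both bounds in this paper come from a lift of constant norm that satisfies~\eqref{eq.cov}, and the slower lift gave the better bound.
The case $t=3$, $d=2k-1$ is a natural test of how far this can go.
King and Mixon conjecture that the shortest curve there is the analogue of Example~\ref{ex.moment} with frequencies $1,3,\ldots,2k-1$, for which $v^2=(4k^2-1)/3$.
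Theorem~\ref{thm.main} gives $v^2\geq(8k^2+1)/9$, while Theorem~\ref{thm.odd} gives $v^2\geq(16k^2-1)/15$.

\begin{prob}
Is there a lift that closes the remaining gap for $t=3$ and $d$ odd?
\end{prob}

For even $t$, our argument rules out equality without estimating the gap.

\begin{prob}
By how much can Theorem~\ref{thm.main} be improved when $t\geq4$ is even and $d\geq2$?
\end{prob}

\end{document}
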